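\documentclass[aps,pre,twocolumn,floatfix]{revtex4}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\begin{document}
\title{Chaos, Stasis and Periodicity in Social Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A simulation by Shafee of three agents with three attributes each suggested that some attributes of a social network can be chaotic, or show punctuated equilibrium, while others oscillate regularly. In this work we prove this for the same update rule and any number $N\ge2$ of agents. We give explicit links for which every agent has one regular, one chaotic and one punctuated attribute. The behavior survives noise and all changes of the links up to a size independent of $N$, and the entropy is proportional to $N$. We then show that three spins can be chaotic while two generically cannot. Reciprocal links exclude chaos, but links arbitrarily close to reciprocal do not. We finally solve one integer network exactly. With spins bounded by $S$, it has a deterministic orbit of length at least of order $S^{N+1}$ on which one attribute is exactly periodic, while the activity of the agents has the statistics of independent fair coins over windows of nearly $\log_2S$ cycles. This window length is optimal up to a factor of three.
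\end{abstract}

\maketitle

\section{Introduction}

An agent who always moves toward higher utility might be expected to settle down. In a society this need not happen, because each move changes what is best for the others. Shafee \cite{SH1} modeled such a society as a spin glass. Each agent is an array of attributes, and each attribute takes unit steps toward higher utility within fixed bounds. In a simulation with a small random component in the links, one attribute alternated between static phases and fluctuations while others oscillated regularly. The link matrices were not reported and no proof was given. The model has finitely many states, so every noiseless trajectory is eventually periodic, and it was left open in what sense the irregular motion is chaos.

Related questions have been approached from three sides. Networks with random non-reciprocal links show long cycles and chaos according to annealed approximations, mean field theory and simulation \cite{BP1,GB1,CG1}, for other update rules and without proof. For binary threshold networks there are theorems on periods. Symmetric links allow period at most two \cite{GO1}, while designed links can give an orbit through all states \cite{CH1,MU1} or many long cycles that tolerate noise \cite{KU1}. These results concern length and not disorder. The orbit of Ref.~\cite{CH1} is a recoded binary counter that fails all ten statistical tests its authors applied, and the cycles of Ref.~\cite{KU1} are rotations of blocks. Finally, chaos has been proved in switching systems with continuous states and richer switching rules \cite{CS1,SA1,EF1}. Such proofs do not cover a lattice, where rounding can destroy chaos. We know of no earlier proof of chaos, or of its coexistence with regular motion, for Shafee's rule.

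In this paper we obtain three kinds of results.

1. Regular oscillation, chaos and punctuated equilibrium coexist in every agent, on an open set of links, uniformly in the number of agents (Theorem~\ref{t:robust}).

2. We find how many spins and how much non-reciprocity these phenomena need (Theorems~\ref{t:three}--\ref{t:four}).

3. In one integer network the coexistence is exact and permanent, with no noise and no limit taken (Theorem~\ref{t:exact}).

Several ideas are borrowed. Folding an oscillation with a third variable is R\"ossler's mechanism \cite{RO1}. The robustness of chaos in skew tent maps is well known \cite{BY1,GS1}. We adapt the Lyapunov function of Ref.~\cite{GO1} and the Poincar\'e--Bendixson argument, which was applied to planar piecewise constant flows in Ref.~\cite{MP1}. The equidistribution of powers modulo prime powers is classical \cite{KO1}.

\section{The Definition of ``chaos''}

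The attributes are integer spins in $[-S,S]$, and we call $\pm S$ the walls. In Eq.~(2) of Ref.~\cite{SH1} the step of a spin is decided by the sum of an internal term with links $A$, a social term with links $B$, and a coupling to nature. All three can be chosen freely. We therefore number the $n$ spins by one index and write minus this sum as the \emph{drive} $g=Ms+f$. The spins are updated together by
\begin{equation}
s_i(t+1)=s_i(t)+\operatorname{sgn}g_i(t),
\end{equation}
where $\operatorname{sgn}0=0$ and a step through a wall is cancelled.

A random component may be frozen or redrawn at every step, and we allow both. A \emph{perturbation of size} $(\delta,D)$, where $1\le D\le\delta S$, replaces $g_i$ by $g_i+\phi_i+\zeta_i(t)$ with
\begin{equation}
\phi_i=\sum_jE_{ij}s_j+e_iS,\qquad \sum_j|E_{ij}|+|e_i|\le\delta ,
\end{equation}
and $|\zeta_i(t)|\le D$. The frozen part $\phi_i$ is at most $\delta S$ in size and changes by at most $\delta$ per step. The noise $\zeta$ is arbitrary and may depend on the history. Updating the spins one after another, instead of together, is itself such a noise, with $D$ bounded by the absolute row sums of $M+E$.

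A spin makes a \emph{passage} through a level $j$ when it takes the values $j-1,j,j+1$ at consecutive times. Successive passages divide time into cycles. A \emph{threshold record} notes at each passage whether a second spin is above a fixed height. We call a family of networks with fixed $M$ and growing $S$ \emph{chaotic} if some threshold record can take at least $C^{-1}\min(\nu^k,S)$ forms over $k$ cycles, with $\nu>1$ and $C$ independent of $k$ and $S$. For many agents we use in the same way a record with one symbol per agent and cycle. Some cutoff is unavoidable. Without noise there are at most $(2S+1)^n$ records of any length, so exponential growth can last only $O(\log S)$ cycles.

\section{ATTRIBUTES AND THEIR EVOLUTION}

\subsection{Links and Parameters}

Each of $N\ge2$ agents has three attributes $s^a_1,s^a_2,s^a_3$. Write $z_a=s^a_1+S$ and $y_a=s^a_2$ for all $a$, write $p=s^1_3$, and write $r_a=s^a_3+S$ for $a\ge2$. Thus $z_a$ and $r_a$ are distances from the lower wall. With $r=r_2$ and $L=\lfloor S/10\rfloor$, the drives are
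\begin{equation}\label{e:net}
\begin{aligned}
g_p&=L-r,\qquad g_{r_a}=2(p-\theta)+r_a,\\
g_{y_a}&=y_a-\omega(5p+2r+3z_a),\\
g_{z_a}&=y_a-cp,
\end{aligned}
\end{equation}
where $\omega\ge1$ and $0<c<1$. The third attributes form a clock. The clock turns $y_a$ twice per cycle, and each turn stretches differences in $y_a$. When $y_a$ is high it lifts $z_a$ off the wall, and $z_a$ then turns it back early. This provides the fold.

Define
\begin{equation}
\begin{gathered}
\lambda_1=\frac{5\omega+1}{5\omega-1},\qquad
\lambda_2=\frac{7\omega+1}{7\omega-1},\\
\mu_1=\frac{2}{8\omega-1}\Big(\frac{3\omega}{1-c}-1\Big)-1,\\
R=12L-\frac{2\omega(12\theta+26L)}{7\omega-1}.
\end{gathered}
\end{equation}
Put $\lambda=\lambda_1\lambda_2$ and $\mu=\mu_1\lambda_2$. The return map will be close to the skew tent map
\begin{equation}
T(v)=\begin{cases}R+\lambda v,&v\le0,\\ R-\mu v,&v\ge0.\end{cases}
\end{equation}
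By choosing $\omega$ and then $c$ we obtain any $\lambda\in(1,2]$ and any $\mu>1$. We require $(\lambda-1)(\mu-1)<1$. There are then $\kappa_2>1$ and $\kappa_1$ with $\mu\kappa_2-1<\kappa_1<1/(\lambda-1)$, and $T$ maps $I=[-\kappa_1R,\kappa_2R]$ into its interior. We also fix $\nu$ with $1<\nu<\min(\lambda,\mu)$.

Constants in $O(\cdot)$ depend only on $\omega,c,\kappa_1,\kappa_2$. We choose $\theta$ so that $R=\eta L$, with $\eta>0$ small in terms of these. Then $\theta=(4/3-1/(2\omega))L-O(R)$ lies in $[0.8L,1.4L]$. We take $\delta$ small in terms of all these choices. The letter $C$ denotes constants that may also depend on $\eta$ and $\nu$, but not on $N$, $S$, $\delta$ or $D$.

\subsection{Flipping of a Single Spin}

Write $G=g_i+\phi_i$ for the drive of a spin without the noise.

\begin{lemma}\label{l:flip}
Suppose that on a time interval $G$ decreases at every step by an amount between two positive constants, starts above $-O(D)$ and ends below $-D$. Let $\tau$ be the first time in the interval with $G\le D$. Then $G(\tau)=O(D)$, and the spin is driven up before $\tau$ and down from $\tau+O(D)$ on. The same holds with all signs reversed.
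\end{lemma}

\begin{proof}
The noise cannot change the sign where $|G|>D$, and $G$ crosses $[-D,D]$ in $O(D)$ steps of bounded size.
\end{proof}

\subsection{Flipping Times over a Cycle}

A \emph{starting state} has $p=-2L$, all $r_a=z_a=0$, and all $v_a=y_a-p$ in $I$. We set $t=-2L$ at such a state, and end the cycle at the next passage of $p$ through $-2L$. Let $\chi_a=1$ if $z_a$ leaves the wall during the cycle, and $\chi_a=0$ otherwise.

We compare the cycle with a reference path on $[-2L,10L]$, on which every moving spin has unit speed:

1. $p=t$ at first, and $p$ turns at $\theta+L$ and $\theta+7L$.

2. $r_a$ leaves the wall at $\theta$, turns at $\theta+4L$, and is back at $\theta+8L$.

3. $y_a=t$ at first, and $y_a$ turns at $0$ and $6L$.

4. $z_a=0$ throughout.

The six flipping times $0$, $\theta$, $\theta+L$, $\theta+4L$, $6L$, $\theta+7L$ are at least $0.6L$ apart. Put a window of half-width $L/4$ around each, and assign the first to both $y_a$ and $z_a$. Substituting the path in Eq.~(\ref{e:net}) shows that, outside its own windows, each drive has the sign required by the path and has size at least a constant times $L$. For $g_{y_a}$ this is because it always moves against $p$. For $g_{z_a}$ it is because it always moves with $y_a$, and so peaks at $t=0$, where it vanishes.

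Suppose that the actual trajectory has so far stayed within $\epsilon L$ of the reference path, for a small constant $\epsilon$. Then each spin has moved as on that path outside its own windows. We now follow the windows, and find that the deviation is in fact $O(R+\delta S)$. A flip that is still to come cannot be overdue by more than this, because its drive has not yet changed sign. For small $\eta$ and $\delta$, induction on time therefore justifies the supposition for the whole cycle.

In the first window $p$ rises and $r=0$. So $g_{y_a}$ changes by at most $1-5\omega+3\omega\le-1$ per step, whatever $y_a$ and $z_a$ do. In the other five windows, in order, the drive that flips changes per step by at least $1$, by $-1$, by at most $-1$, by at least $6$, and by $1$. Adding $\phi_i$ alters these rates by at most $\delta$. Lemma~\ref{l:flip} therefore gives flipping times $\tau_a,\tau_a'$ for $y_a$, times $\alpha_a,\alpha_a'$ for $r_a$, and times $\beta,\beta'$ for $p$.

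The function $G$ of $z_a$ increases at a rate close to $1-c$ until $\tau_a$, and decreases at a rate close to $1+c$ from $\tau_a+O(D)$ on. If $\chi_a=1$, let $\sigma_a$ be the first time with $G\ge-D$. Then $G(\sigma_a)=O(D)$ and $\sigma_a\le\tau_a+O(D)$, and $z_a$ rises steadily between $\sigma_a+O(D)$ and $\tau_a$. Lemma~\ref{l:flip}, applied from $\tau_a+O(D)$, gives its turning time $\sigma_a'$.

Every spin is thus within $O(D)$ of the unit-speed path that flips sharply at these times. Put $u_a=v_a+2\tau_a$, so that this path has $y_a=u_a-t$ between the two turns. Evaluating Eq.~(\ref{e:net}) on the sharp paths at the flipping times gives
\begin{equation}\label{e:times}
\begin{aligned}
\sigma_a:\quad& v_a+(1-c)\sigma_a,\\
\tau_a:\quad& v_a+(1-5\omega)\tau_a-3\omega\chi_a(\tau_a-\sigma_a),\\
\sigma_a':\quad& u_a-(1+c)\sigma_a',\\
\alpha_a:\quad& 2(\alpha_a-\theta),\\
\beta:\quad& L+\alpha_2-\beta,\\
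\alpha_a':\quad& 4\beta-2\theta-\alpha_a-\alpha_a',\\
\tau_a':\quad& u_a+(7\omega-1)\tau_a'-\omega(10\beta+4\alpha_2'-2\alpha_2),\\
\beta':\quad& L+\alpha_2-2\alpha_2'+\beta'.
\end{aligned}
\end{equation}
The first and third lines are absent if $\chi_a=0$. Each expression equals $-\phi_i+O(D)$, with $\phi_i$ taken for the flipping spin at that time.

This linear system is triangular with nonzero diagonal. Each flipping time therefore equals its value for zero right sides, plus a bounded number of the right sides with bounded coefficients. For zero right sides the clock times are those of the reference path, and
\begin{equation}\label{e:u}
\begin{gathered}
u_a=\lambda_1v_a\ \ (\chi_a=0),\qquad u_a=-\mu_1v_a\ \ (\chi_a=1),\\
\tau_a'=\frac{\omega(12\theta+26L)-u_a}{7\omega-1}=6L+O(R).
\end{gathered}
\end{equation}
The times $\sigma_a,\tau_a,\sigma_a'$ are $O(R)$. All right sides are $O(\delta S)$, which gives the promised bound on the deviation. In particular $r_a$ and $z_a$ are exactly at the wall when the cycle ends, and no other wall is touched. The cycle lasts $2(\beta'-\beta)+O(D)$ steps, and the new value of $v_a$ is
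\begin{equation}\label{e:end}
v_a'=u_a-2\tau_a'+2(\beta'-\beta)+O(D).
\end{equation}

\subsection{The Return Map and Its Sensitivity}

Let $\|\cdot\|$ be the maximum norm.

\begin{lemma}\label{l:map}
A cycle ends in a starting state, with
\begin{equation}\label{e:tent}
v_a'=T(v_a)+O(\delta S).
\end{equation}
Unless $v_a=O(\delta S)$, we have $\chi_a=1$ exactly when $v_a>0$. If two cycles have the same $\chi_a$ for all $a$, under the same frozen perturbation and any noises, then
\begin{equation}\label{e:expand}
\|v'-\tilde v'\|\ge\nu\|v-\tilde v\|-CD.
\end{equation}
\end{lemma}

\begin{proof}
For zero right sides, Eqs.~(\ref{e:u}) and (\ref{e:end}) give $v_a'=R+\lambda_2u_a$, which is the branch of $T$ selected by $\chi_a$. If $\chi_a=0$, the drive of $z_a$ at $\tau_a$ is not positive. Hence $v_a+(1-c)\tau_a\le O(\delta S)$, and so $v_a\le O(\delta S)$. If $\chi_a=1$, then
\[
-O(D)\le\tau_a-\sigma_a=\frac{1+(5\omega-1)/(1-c)}{8\omega-1}\,v_a+O(\delta S),
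\]
and so $v_a\ge-O(\delta S)$. Since $T$ is continuous, Eq.~(\ref{e:tent}) follows. It implies $v_a'\in I$ for small $\delta$.

For two cycles put $d=\|v-\tilde v\|$, and let $\Delta$ be the largest difference between corresponding flipping times. Comparing the sharp paths, the two states at corresponding flipping times differ by $O(d+\Delta+D)$. Corresponding right sides in Eq.~(\ref{e:times}) therefore differ by $O(\delta(d+\Delta)+D)$. The two triangular systems have the same coefficients, so $\Delta=O(d+\delta\Delta+D)$, and hence $\Delta=O(d+D)$. Equation~(\ref{e:end}) now gives
\[
v_a'-\tilde v_a'=m_a(v_a-\tilde v_a)+O(\delta d+D),\qquad m_a\in\{\lambda,-\mu\}.
\]
Choosing $a$ with $|v_a-\tilde v_a|=d$ proves Eq.~(\ref{e:expand}).
\end{proof}

\section{Estimating the Entropy and the Static Phases}

The \emph{activity record} is the array of the symbols $\chi_a$ for all agents over successive cycles.

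\begin{theorem}\label{t:robust}
There is $\delta_0>0$, independent of $N$ and $S$, such that the following holds for the network (\ref{e:net}) under every perturbation of size $(\delta,D)$ with $\delta\le\delta_0$. Let the starting state be uniformly random.

1. The network cycles forever. Every cycle lasts $12L+O(\delta S)$ steps, during which the third attributes are within $O(\delta S)$ of one fixed waveform. They are exactly periodic if their own drives are unperturbed.

2. Every activity record of $k$ cycles has probability at most $(C\nu^{-k}+CD/S)^N$.

3. Suppose that after each cycle every $y_a$ is displaced by an independent uniform draw from $\{1,\dots,K\}$, where $K\le\delta S$. Then for all $k$, every record of $k$ cycles has probability at most $(\nu^{-1}+CD/K)^{kN}$.

4. Every static phase of $z_a$ ends. Given $0<\varrho\le1/2$, $k$ and $\epsilon>0$, the parameters and $\delta_0$ can be chosen so that the first $k$ symbols of each agent are within total variation $\epsilon$ of independent trials with $\Pr(\chi_a=1)=\varrho$.
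\end{theorem}

By part 2 the entropy grows by at least $N\log\nu$ per cycle, up to an additive $CN$, for about $\log_\nu(S/D)$ cycles. Without noise this duration is optimal up to a constant factor. By part 3, kicks of a fixed number of lattice units sustain nearly the same rate forever, however large $S$ is. By part 4 the first attribute rests exactly at its bound for nearly geometric times, whose mean can be made as long as we like. These are the static phases at a constrained extremum that Ref.~\cite{SH1} compared to punctuated equilibrium.

\begin{proof}
Part 1 follows from Lemma~\ref{l:map} and the clock lines of Eq.~(\ref{e:times}). An unperturbed clock is autonomous and returns to the same state.

For part 2, take two starting states that can produce the same record. Iterating Eq.~(\ref{e:expand}) shows that they differ by at most $\nu^{-k}|I|+CD/(\nu-1)$. So they all lie in one cube of this side, and $|I|\ge S/C$. Counting lattice points gives the bound.

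For part 3, the kicks keep $v$ in $I^N$ when $\delta$ is small. Fix a record, and let $\rho_j(v)$ be the probability of seeing its first $j$ cycles and then being at $v$. Given $v'$, consider the states that can produce the next symbols and end within one kick of $v'$. By Eq.~(\ref{e:expand}) they form a set of diameter at most $(K+CD)/\nu$. Each kick has probability $K^{-N}$, so
\[
\max\rho_{j+1}\le K^{-N}\Big(\frac{K+CD}{\nu}+1\Big)^N\max\rho_j .
\]
We iterate from the uniform $\rho_0$ and sum over $v$.

For part 4, on the left branch $T(v)-v\ge(1-(\lambda-1)\kappa_1)R>0$. So a run of cycles with $\chi_a=0$ must end. Now take $\lambda=1/(1-\varrho)$, and let $\mu$ increase to $1/\varrho$. Then $I/R$ tends to $[-1/(\lambda-1),1]$, and both branches of $T$ become onto, with relative lengths $1-\varrho$ and $\varrho$. For this limiting map and a uniform start, the branches visited are independent trials. Fix $\mu$ so close to the limit that the first $k$ branches are within $\epsilon/2$ of such trials. By Lemma~\ref{l:map}, the symbols follow the branches of the orbit of $v_a$ under $T$, unless that orbit comes within $C_k\delta S$ of $0$. This has probability at most $C_k'\delta$, which is below $\epsilon/2$ for small $\delta_0$.
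\end{proof}

Many states lead to starting states. Let $0\le j\le L/10$, $p=-2L-j$, $r_a,z_a\le j$ and $y_a-p\in I$. For the next $j$ steps the drives of $p$ and $y_a$ are positive and the others negative, so a starting state is reached. Such states form a fraction at least $C^{-N}$ of all states.

\section{SPECIFIC EXAMPLES CONCERNING SMALL CLUSTERS}

\subsection{A Chaotic Cluster of Three Spins}

We can drop $r$ and let $y$ drive the clock. With $L$ the largest even integer not above $S/10$, and $z$ again measured from the wall, take
\begin{equation}\label{e:three}
g_p=y+L,\quad g_y=y-50p-30z,\quad g_z=y-\tfrac23p.
\end{equation}
Put $R=4L/49$ and $I=[-R,1.1R]$. Start cycles at $p=t=-L/2$, with $z=0$ and $v=y-p\in I$.

\begin{theorem}\label{t:three}
Under every perturbation with $\delta$ below an absolute constant, there is a height $v_*$ with the following property. For a uniform start, every record of $k$ answers to ``is $v>v_*$?'' has probability at most $C(1.08^{-k}+D/S)$. In particular, an open set of networks of three spins is chaotic.
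\end{theorem}

\begin{proof}
The drives of $y$ and $z$ are those of Eq.~(\ref{e:net}) with $\omega=10$, $c=2/3$ and $r=0$. So the first three lines of Eq.~(\ref{e:times}) are unchanged, with $\lambda_1=51/49$ and $\mu_1=99/79$. The remaining flips are at $\beta$, $\tau'$ and $\beta'$, where the drives are
\[
u+L-\beta,\qquad u+49\tau'-100\beta,\qquad u+L-2\tau'+\beta'.
\]
For zero right sides we get
\[
\beta=L+u,\quad \tau'=\frac{100L+99u}{49},\quad \beta'=\frac{151L+149u}{49},
\]
and Eq.~(\ref{e:end}) gives $v'=R+51u/49$. This is the map $T$ with $\lambda=(51/49)^2>1.08$ and $\mu=5049/3871<1.31$. It maps $I$ into $[-0.45R,R]$.

For $v\in I$ we have $-0.12L\le u\le0$. The first turn of $y$ and the excursion of $z$ lie in $|t|\le0.27L$. The later flips lie in $[0.88L,L]$, $[1.79L,2.05L]$ and $[2.71L,3.09L]$, and the cycle ends more than $0.4L$ after the last. At every step $g_y$ moves against $p$, while $g_p$ and $g_z$ move with $y$, at rates bounded away from zero. So there are no other flips, and the windows can be chosen disjoint. The proofs of Lemma~\ref{l:map} and of part 2 of Theorem~\ref{t:robust} now apply, with this solution as the reference path.

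It remains to replace $\chi$ by a threshold. Before any flip, $p=t$, $y=v+t$ and $z=0$. So the functions $G$ of $y$ and $z$ are affine in $(v,t)$, with coefficients close to $(1,-49)$ and $(1,1/3)$. They vanish together at one point $(v_*,t_*)$. If $v<v_*-CD$, then $y$ turns while the $G$ of $z$ is still below $-D$, and $\chi=0$. If $v>v_*+CD$, then $z$ leaves the wall first. In between, $\tau=t_*+O(D)$ and $z$ stays $O(D)$, so the equations for both values of $\chi$ hold with $\sigma=\sigma'=\tau$. We may therefore use the indicator of $v>v_*$ in place of $\chi$.
\end{proof}

\subsection{Clusters of Two Spins}

From now on there is no noise and the updates are simultaneous.

\begin{theorem}\label{t:two}
Consider two spins $x,y$ whose drives vanish at no lattice point. At the successive passages of $x$ through any level, the value of $y$ changes its direction of monotonicity at most once. Hence a threshold record takes at most $2k^2$ forms over $k$ cycles, for every $S$. A periodic orbit makes at most one passage through each level per period.
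\end{theorem}

The hypothesis holds with probability one once a continuous random component is added to $f$. So three is the least number of spins for which chaos occurs on an open set. The proof is in Appendix~\ref{a:two}.

\subsection{Reciprocal and Nearly Reciprocal Links}

The drives are the gradient of one common utility only if $M$ is symmetric. The first half of the next theorem adapts Ref.~\cite{GO1} to spins with many levels.

\begin{theorem}\label{t:sym}
If $d_iM_{ij}=d_jM_{ji}$ for some positive numbers $d_i$, every trajectory reaches period one or two. However, for every $\epsilon>0$ there is a chaotic family with four spins and $|M_{ij}/M_{ji}-1|<\epsilon$ for all $i\ne j$.
\end{theorem}

\begin{proof}
Multiplying $g_i$ by $d_i$, we may assume $M$ symmetric. Put $\xi(t)=s(t+1)-s(t)$ and
\[
F(t)=s(t+1)\cdot Ms(t)+f\cdot(s(t+1)+s(t)).
\]
Then
\[
F(t)-F(t-1)=\sum_ig_i(t)\,[\xi_i(t)+\xi_i(t-1)].
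\]
Each term is nonnegative. This is clear if $\xi_i(t)=\operatorname{sgn}g_i(t)$. Otherwise the spin is blocked at a wall, and its previous step was toward that wall or zero. On a periodic orbit all terms vanish, so $\xi_i(t)\ne0$ implies $\xi_i(t-1)=-\xi_i(t)$. Each spin therefore alternates or rests.

For the second half, add a spin $x$ to the network (\ref{e:three}), and let $w$ be $x$ plus a quarter of the sum of the other three spins. Give $x$ the drive $-\Lambda w$, and add $-\Lambda w/4$ to each of the other drives. This subtracts from $M$ a symmetric matrix whose entries are all at least $\Lambda/16$. So all ratios $M_{ij}/M_{ji}$ tend to $1$ as $\Lambda\to\infty$. The spin $x$ steps against the sign of $w$, and the others change $w$ by at most $3/4$. Hence $|w|\le2$ is preserved, and for large $S$ the spin $x$ meets no wall. The added terms are thus a noise with $D=\Lambda/2$, and Theorem~\ref{t:three} applies for large $S$.
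\end{proof}

\subsection{The Need for a Fourth Spin}

\begin{theorem}\label{t:four}
In a network of three spins, suppose that one spin is exactly periodic with least period $P\ge3$. If another spin rests for more than $K_0P$ steps, it rests forever. Here $K_0$ depends only on $M$.
\end{theorem}

\begin{proof}
Call the periodic spin $p$, the resting one $z$, and the third $y$. If $M_{py}=0$, then $p$ is a network of one spin while $z$ rests. By Theorem~\ref{t:sym} it cannot complete a period of length $P\ge3$ during that time.

Otherwise, choose $t\ge1$ at which $p$ steps up from its minimum. Then $g_p(t-1)\le0<g_p(t)$, so $0<g_p(t)\le m=\sum_j|M_{pj}|$. The same holds at the times $t+iP$, and those that fall in the rest have the same $p$ and $z$. This leaves at most $m/|M_{py}|+1$ values for $y$. If the rest contains more such times, a state repeats within it, and the rest is permanent.
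\end{proof}

The next section gives four spins for which the rests are finite but last about $\log_2S$ periods. So four spins are necessary and sufficient for static phases of unbounded length beside an exact oscillation.

\section{Exact Solution of a Toy Social Network}

We now take $\omega=1$ and $c=9/13$, which gives $\lambda=\mu=2$, and let the agents differ in their coupling to nature. Let $L$ be the largest multiple of $6$ not above $S/10$. Let $\ell_a$ be the $a$th odd prime, and $q_a$ its largest power not above $L/10$. With $\theta=5L/6+1$, the drives are
\begin{equation}\label{e:exact}
\begin{aligned}
g_p&=L-r-\tfrac12,\qquad g_{r_a}=2(p-\theta)+r_a+\tfrac12,\\
g_{y_a}&=y_a-5(p-q_a)-2r-3z_a-\tfrac12,\\
g_{z_a}&=13y_a-9(p-q_a)+\tfrac12 .
\end{aligned}
\end{equation}
The links are integers that do not depend on $S$. No drive is smaller than $1/2$ in size, so weaker noise changes nothing.

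\begin{theorem}\label{t:exact}
For every $N\ge2$ there is $C_N$ such that, for all $S\ge C_N$, the network (\ref{e:exact}) has a periodic orbit of length at least $S^{N+1}/C_N$ with these properties.

1. The third attribute of every agent is exactly periodic, with period $12L+6$.

2. If $\epsilon=C_N2^k/S<1$, each of the $2^{kN}$ activity records of $k$ cycles occurs along the orbit, with frequency between $2^{-kN}(1-\epsilon)^N$ and $2^{-kN}(1+\epsilon)^N$.
\end{theorem}

So the first attribute has static phases of every length up to $\log_2(S/C_N)-3$ cycles, and the phases much shorter than this have nearly geometric frequencies. No deterministic network of $3N$ spins can show all records for $k>3\log_2(2S+1)$, because it has too few states.

\begin{proof}
Fix an agent and drop its index. Put $\tilde p=p-q$ and $\vartheta=\theta-q$. Start at $p=-2L$ with $r=z=0$, and set the time so that $\tilde p=t$. Let $y=t+4j$, where $j$ is odd and $|j|<q$.

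The clock does not depend on $y$ or $z$. The spin $r$ leaves the wall at $\vartheta$, and $\tilde p$ turns at $\vartheta+L$. After this $g_r=\vartheta+4L-t+\frac12$, so $r$ turns at $\vartheta+4L+1$ and follows $r=\vartheta+8L+2-t$. Then $\tilde p$ turns when $r=L-1$, at $\vartheta+7L+3$. It has fallen for $6L+3$ steps, so the period is $12L+6$, and $r$ is back at the wall before the period ends. All $r_a$ move alike. This proves part 1. While both $\tilde p$ and $r$ fall,
\begin{equation}\label{e:fall}
5\tilde p+2r=36L+16-12q-7t .
\end{equation}

Initially $g_y=4j-4t-\frac12$ and $g_z=4t+52j+\frac12$. If $j<0$, then $y$ turns at $t=j$ while $g_z$ is still negative. So $\chi=0$, and afterwards $y=6j-t$.

If $j>0$, then $z$ leaves the wall at $t=-13j$, and $g_y$ becomes $-35j-7t-\frac12$. So $y$ turns at $t=-5j$, and afterwards $y=-6j-t$. Now $g_z=-78j-22t+\frac12$ is negative for $t\ge-3j$. Hence $z$ is back at the wall by $t=7j$, which is before $\vartheta$ because $q\le L/10$.

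In both cases $y=-6|j|-t$ after the turn. By Eq.~(\ref{e:fall}), $g_y$ next becomes positive at
\[
\tau'=6L-2q+|j|+3 ,
\]
and both $\tau'-1$ and $\tau'$ lie in the range of that equation. At the end of the cycle,
\[
y-\tilde p=-6|j|-2\tau'+12L+6=4(q-2|j|).
\]
There are no other flips, because at every step $g_y$ moves against $p$ and $g_z$ moves with $y$, and at the end $g_y>0>g_z$. So the return map is exactly $j\mapsto q-2|j|$, with $\chi=1$ when $j>0$.

For a nonzero residue $x$ modulo $q$, let $m$ be its distance to the nearest multiple of $q$, and put $j=4m-q$. The return map sends $m$ to $2m$ if $4m<q$, and to $q-2m$ otherwise. It is therefore induced by $x\mapsto2x$. The number $m/q$ follows the full tent map on $[0,1/2]$. So a given word of $k$ symbols is produced exactly when $x/q$ lies in two arcs of the circle $\mathbb R/\mathbb Z$, each of length $2^{-k-1}$.

Start every agent at $x_a=1$. The orbit is periodic because doubling is invertible modulo $q_a$. Choose $d$ with $2^d\equiv1$ modulo every $\ell_a$, and let $Q_a$ be the largest power of $\ell_a$ dividing $2^d-1$. These numbers depend only on $N$. For $N=3$ we can take $d=12$, with $Q_a=9,5,7$.

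Since $\ell_a$ is odd, $2^d$ generates the group of residues modulo $q_a$ that are congruent to $1$ modulo $Q_a$. Its order is $n_a=q_a/Q_a\ge2S/C_N$, for a suitable $C_N$. The $n_a$ are pairwise coprime. Fix $0\le i<d$, and consider the cycles numbered $i+dl$ with $0\le l<\prod_an_a$. By the Chinese remainder theorem, $(x_1,\dots,x_N)$ runs exactly once through the product of the sets
\[
\{x\bmod q_a:\ x\equiv2^i \bmod Q_a\}.
\]
Each set gives $n_a$ equally spaced points on the circle. The fraction of them in the two arcs of a word differs from $2^{-k}$ by at most $2/n_a$. Multiplying over the agents and averaging over $i$ proves part 2.

No such set contains both $x$ and $-x$, so these $\prod_an_a$ states are distinct. Each cycle lasts $12L+6\ge S$ steps for large $S$. Enlarging $C_N$ gives the bound on the length.
\end{proof}

The spins $p,r,y_1,z_1$ form a closed network, which is the example with four spins promised above.

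\section{Conclusions}

We have shown that the coexistence seen in Ref.~\cite{SH1} is a provable property of that model. It occurs in every agent of a society of any size from two upward, it is stable under changes of all the links, and in one network it can be computed exactly for all time. Robust chaos needs three spins and some non-reciprocity, however small.

The results have limits. They concern large $S$ and neighborhoods of designed links, and not typical spin glass links. For a general noiseless network in these neighborhoods we control the statistics only for $O(\log S)$ cycles. The statements for all times need either the kicks of Theorem~\ref{t:robust} or the arithmetic of Theorem~\ref{t:exact}. Our static phases have geometric lengths, and we do not know whether a small network can give a power law robustly. It would also be interesting to know whether three spins already allow chaos beside a regular oscillation.

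\appendix
\section{Two Spins on a Sphere}\label{a:two}

We prove Theorem~\ref{t:two}. Diagonal steps can cross in the plane, so we first separate them. Glue two copies of the square $[-S,S]^2$ along their boundaries to form a sphere. Put the lattice points with $x+y$ even on one copy and those with $x+y$ odd on the other. Boundary points belong to both.

Since no drive vanishes, a step is diagonal, runs along the boundary, or is zero. A diagonal step preserves the parity of $x+y$, and we draw it on the corresponding copy. Each unit square has one diagonal of each parity. So distinct drawn segments meet only at lattice points.

Fix a level $j$ with $|j|<S$. If $g_x$ has one sign on the whole column $x=j$, there is at most one passage. Otherwise, reflecting $y$ if necessary, $g_x(j,y)>0$ exactly when $y\le Y$, for an integer $Y$ with $-S\le Y<S$. Let $\Gamma$ be the set $x=j-\frac14$, $y\le Y+\frac12$ on both copies. It is an arc made of two segments joined at the lower wall.

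A step crosses $\Gamma$ exactly when it joins the column $j-1$ to a point $(j,y)$ with $y\le Y$. From such a point $x$ increases. So $\Gamma$ is crossed only from left to right, and the crossings are the passages. Their order along $\Gamma$ refines the order of the numbers $\pm(y+S)$, where the sign records the copy.

Let $c_1$ and $c_2$ be successive crossing points. If they coincide, the trajectory is periodic with one passage per period. Otherwise the path between them is simple, since a repeated point would trap the trajectory in a loop with no crossing. Together with the part of $\Gamma$ between $c_1$ and $c_2$, this path forms a Jordan curve.

Let $U$ be the side of this curve that the trajectory enters at $c_2$. The trajectory cannot leave the closure of $U$. It can cross $\Gamma$ between $c_1$ and $c_2$ only into $U$, and if it lands on the earlier path it follows that path back to $c_2$. The part of $\Gamma$ before $c_1$ lies on the other side, and a crossing in $[c_1,c_2)$ must come from that side. So the next crossing is at $c_2$ or beyond.

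The numbers $\pm(y+S)$ at successive passages are therefore monotone. Their absolute values do not increase at first and do not decrease afterwards. A threshold record thus changes its value at most twice, and has at most $2k^2$ forms of length $k$. On a periodic orbit a monotone sequence of crossing points is constant, which leaves one passage per period. \hfill$\Box$

\end{document}
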